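\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Eq}{\mathrm{E}}
\newcommand{\Df}{\mathrm{D}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
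\newtheorem{claimx}{Claim}
\newenvironment{claim}[1]{\renewcommand{\theclaimx}{#1}\begin{claimx}}{\end{claimx}}

\begin{document}

\title{Varieties represented by Boolean products of simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every algebra in a discriminator variety is a Boolean product of simple or trivial algebras. We determine all varieties with this property, answering a question of Burris and Sankappanavar. They are exactly the varietal products of a discriminator variety and an affine variety over a semisimple ring. No finiteness condition and no Mal'cev condition is assumed.

For congruence-modular varieties we also answer the corresponding question for subdirectly irreducible factors. Semisimple rings are then replaced by the rings of finite representation type whose indecomposable modules have simple socle. Along the way we show that the Fraser--Horn property can be weakened to Boolean factor congruences in Vaggione's characterization of discriminator varieties.
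\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to identify the varieties in which Birkhoff's subdirect representation theorem holds in its sharpest sheaf-theoretic form: every member is a Boolean product of simple algebras. (Trivial factors are always allowed.) We obtain a complete answer, with no restriction on the language, on the size of the algebras, or on their congruence lattices.

A Boolean product is the algebra of global sections of a Hausdorff sheaf over a Boolean space. The basic example of such a representation is the theorem of Bulman-Fleming, Keimel and Werner, by which every member of a discriminator variety is a Boolean product of simple algebras \cite{KW,BW}. The global subdirect products of Krauss and Clark \cite{KC} are more flexible. Campercholi \cite{Cam} has recently shown that, in a variety with a near-unanimity term whose subdirectly irreducible and trivial members form a universal class, every algebra is a global subdirect product of globally indecomposable algebras, and he has deduced the discriminator theorem from this. One motivation for that theory is the experience that Boolean representations with well-behaved factors are rare. Our results make this precise.

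In the closing chapter of \cite{BS}, Burris and Sankappanavar ask for which varieties every member is a Boolean product of directly indecomposable algebras, of subdirectly irreducible algebras, or of simple algebras. The earlier results known to us need one of two additional hypotheses.

The first is finiteness. Burris and McKenzie \cite{BM} proved that a variety which is Boolean representable by a finite set of finite algebras is the join of an abelian variety and a discriminator variety, and Kiss \cite{Kiss} gave a short proof. In that setting congruence permutability comes from McKenzie's analysis of the prime divisors of the sizes of finite algebras \cite{McK}.

The second hypothesis restricts the congruences of direct products. Vaggione \cite{Vag} proved that a variety with the Fraser--Horn property is Boolean representable by directly indecomposable algebras only if it is a discriminator variety. He asked whether Boolean factor congruences would suffice. Under that weaker assumption Burris \cite{Bur} showed that the directly indecomposable members are simple and that the simple members form a universal class. Both assumptions exclude nontrivial varieties of modules.

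Our main result, Theorem~\ref{thm:simple}, states that every member of a variety $\V$ is a Boolean product of simple algebras if and only if
\[
\V=\Ab\otimes\D,
\]
where $\D$ is a discriminator variety and $\Ab$ is an affine variety whose ring is semisimple. Thus the discriminator theorem and the decomposition of semisimple modules account for all examples. In particular, every such variety is congruence permutable.

Theorem~\ref{thm:si} treats subdirectly irreducible factors in congruence-modular varieties. The same decomposition holds, and the rings which occur are exactly those of finite representation type whose indecomposable left modules have simple socle. For directly indecomposable factors, Theorem~\ref{thm:disc} shows in an arbitrary variety that the centerless factors have a common discriminator term. Its proof also answers Vaggione's question affirmatively. We do not settle the case of subdirectly irreducible factors in non-modular varieties, nor the general case of directly indecomposable factors.

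Three arguments take the place of the earlier hypotheses. The first obtains the discriminator term by perturbing a three-generated algebra in finitely many coordinates. The second eliminates compatible orders: it builds an algebra that receives exactly three homomorphisms from a suitable test algebra, and uses the fact that three is prime. The third concerns modules, which can have a great many unrelated Boolean representations. We construct a module that defeats all candidates at once, by diagonalizing at a strong limit cardinal.

Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:centerless} deals with centerless factors, and Section~\ref{sec:decomposition} proves the decomposition $\V=\Ab\otimes\D$. Section~\ref{sec:modular} contains the one step that requires modularity. Section~\ref{sec:modules} solves the problem for modules, and Section~\ref{sec:main} assembles the characterization theorems.

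\section{Preliminaries\label{sec:prelim}}

Our general references are \cite{BS,MMT}. Algebras are nonempty and are denoted by bold capitals, and bold lowercase letters denote tuples. Simple, subdirectly irreducible (SI) and directly indecomposable (DI) algebras are nontrivial by convention. The least and greatest congruences are $\Delta$ and $\nabla$. ``Almost all'' means all but finitely many.

A \emph{decomposition operation} of $\A$ is a homomorphism $d\colon\A^{2}\to\A$ satisfying $d(x,x)=x$ and $d(d(x,y),d(z,w))=d(x,w)$. These are exactly the maps
\[
d(a,b)=\langle a_{B},b_{C}\rangle
\]
arising from direct decompositions $\A=\B\times\bC$, where subscripts denote components \cite[\S4.4]{MMT}. Hence the only decomposition operations of a DI algebra are the two projections. If a congruence $\theta$ is compatible with $d$, then $d$ induces a decomposition operation of $\A/\theta$. This applies to the \emph{product congruences} $\theta_{1}\times\theta_{2}$ of $\B\times\bC$.

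A variety has \emph{Boolean factor congruences} (BFC) if the factor congruences of each member form a distributive sublattice of its congruence lattice.

\subsection{Boolean products}

Let $\A\leq\prod_{x\in X}\A_{x}$ be a subdirect product, where $X$ is a Boolean space. Put
\[
\Eq(a,b):=\{x\in X:a(x)=b(x)\},\qquad\Df(a,b):=X\setminus\Eq(a,b),
\]
and let $d_{U}(a,b)$ be the function that agrees with $a$ on $U$ and with $b$ off $U$. The algebra $\A$ is a \emph{Boolean product} if, for all $a,b\in A$, the set $\Eq(a,b)$ is clopen and $d_{U}(a,b)\in A$ for every clopen $U$. In that case $d_{U}$ is the decomposition operation of $\A\cong\A|_{U}\times\A|_{X\setminus U}$.

A variety is \emph{Boolean representable} by simple (SI, DI) algebras if each of its members is isomorphic to a Boolean product whose nontrivial factors are simple (SI, DI). We use the following facts without comment.
\begin{itemize}
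\item A DI Boolean product has only one nontrivial factor, and is isomorphic to it.
\item A direct product of two Boolean products is a Boolean product over the disjoint union of the two spaces.
\item A direct sum of modules is a Boolean product of its summands and a zero module, over the one-point compactification of the index set.
\item Whether an algebra is a Boolean product of simple (SI) algebras depends only on its universe and its set of congruences.
\end{itemize}

\subsection{The center}

By an \emph{equation over $\A$} we mean a condition on $x$ of the form
\[
f(x,\bc)=f(x,\be),
\]
where $f$ is a term and $\bc,\be$ are tuples from $A$. Write $a\sqsubseteq b$ if every equation over $\A$ that holds at $a$ also holds at $b$. The \emph{center} $\zeta_{\A}$ consists of the pairs $\langle a,b\rangle$ with $a\sqsubseteq b\sqsubseteq a$. It is a congruence \cite[\S II.13]{BS}. The algebra $\A$ is \emph{abelian} if $\zeta_{\A}=\nabla$, and \emph{centerless} if $\zeta_{\A}=\Delta$. Every simple algebra is one or the other.

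An equation over $\B\times\bC$ holds at $a$ if and only if its two components hold at $a_{B}$ and $a_{C}$. Every equation over $\B$ lifts to an equation over $\B\times\bC$ whose $\bC$-component is \emph{trivial}, meaning that $\bc_{C}=\be_{C}$. Consequently,
\begin{equation}
a\sqsubseteq b\Longleftrightarrow a_{B}\sqsubseteq b_{B}\text{ and }a_{C}\sqsubseteq b_{C}.\label{eq:product}
\end{equation}
In particular, $\zeta_{\B\times\bC}=\zeta_{\B}\times\zeta_{\bC}$.

\subsection{Discriminator varieties and affine varieties}

A term $t$ is a \emph{discriminator term} for $\bS$ if $t(a,b,c)$ equals $c$ when $a=b$, and equals $a$ otherwise. A \emph{discriminator variety} is one generated by algebras with a common discriminator term. It is Boolean representable by simple algebras \cite[\S IV.9]{BS}, and it satisfies
\begin{equation}
t(x,y,y)\approx t(x,y,x)\approx t(y,y,x)\approx x.\label{eq:pixley}
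\end{equation}
Its abelian members are trivial, since there $t(a,a,a)=t(a,b,a)$ implies $t(b,a,a)=t(b,b,a)$, that is, $b=a$.

A variety $\Ab$ is \emph{affine} if it is congruence permutable and all its members are abelian. Such a variety has an associated ring $R(\Ab)$. Every member of $\Ab$ is polynomially equivalent to a left $R(\Ab)$-module, and every left $R(\Ab)$-module is polynomially equivalent to a member of $\Ab$ \cite[Chapter~9]{FM}. We also recall that a Mal'cev term of an abelian algebra $\B$ is a homomorphism $\B^{3}\to\B$ \cite[\S II.13]{BS}.

For subvarieties $\Ab,\D$ of $\V$ we write $\V=\Ab\otimes\D$, and call $\V$ their \emph{varietal product}, if every member of $\V$ is isomorphic to some $\B\times\bC$ with $\B\in\Ab$ and $\bC\in\D$, and some binary term is the first projection in $\Ab$ and the second projection in $\D$.

\section{Centerless factors\label{sec:centerless}}

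We begin with a strict refinement result, in the sense of Chang, J\'onsson and Tarski \cite{CJT}. We include a proof because we need it with no assumption on the ambient variety.

\begin{lem}
\label{lem:refinement}Suppose that $\A$ is centerless or belongs to a variety with BFC. Then every factor congruence of $\A$ is compatible with every decomposition operation of $\A$.
\end{lem}

\begin{proof}
Let $\A=\B\times\bC$ and $\A=\bS\times\bS'$ be two decompositions, with operations $d$ and $d'$. Let $\beta,\beta',\eta$ be the kernels of the projections onto $\B,\bC,\bS$. Under BFC, $\eta=(\eta\vee\beta)\cap(\eta\vee\beta')$ is a product congruence of $\B\times\bC$, and we are done. So assume that $\A$ is centerless. Then all four factors are centerless.

\begin{claim}{I}
If $a_{S}=b_{S}$, then $a_{S}\sqsubseteq d(a,b)_{S}$.
\end{claim}

Take an equation over $\bS$ that holds at $a_{S}$, and lift it with trivial $\bS'$-component. The lift holds at $a$ and at $b$, and hence at $\langle a_{B},b_{C}\rangle$. This proves the claim. By symmetry it applies to each of the four factors, with the operation of the other decomposition.

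\begin{claim}{II}
If $a_{S}=b_{S}$, then $d(a,b)_{S}=a_{S}$. The same holds for $\bS'$.
\end{claim}

Put $z:=d(a,b)$ and $w:=d'(a,z)=d'(b,z)$. Since $a_{B}=z_{B}$ and $b_{C}=z_{C}$, Claim I gives $z_{B}\sqsubseteq w_{B}$ and $z_{C}\sqsubseteq w_{C}$. By (\ref{eq:product}) we have $z\sqsubseteq w$, and so $z_{S}\sqsubseteq w_{S}=a_{S}$. Claim I gives the reverse relation, and $\bS$ is centerless. The claim follows.

Now suppose that $a_{S}=a'_{S}$ and $b\in A$. Take any equation over $\bS$, and lift it to $f(x,\bc)=f(x,\be)$ with $\bc_{S'}=\be_{S'}$. Consider the auxiliary equation
\[
f(x,\bc)=f(x,d(\be,\bc)).
\]
By Claim II its $\bS'$-component is trivial, so it holds at $a$ if and only if it holds at $a'$. Its $\bC$-component is trivial, and its $\B$-component is that of the lift. Hence the $\B$-component of the lift holds at $a_{B}$ if and only if it holds at $a'_{B}$. Therefore the lift holds at $d(a,b)$ if and only if it holds at $d(a',b)$. Thus $d(a,b)_{S}$ and $d(a',b)_{S}$ satisfy the same equations, and so they are equal. The second argument of $d$ is handled in the same way.
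\end{proof}

Given homomorphisms $h_{i}\colon\A_{0}\to\bS_{i}$ for $i\in I$, the \emph{perturbation} of $\A_{0}$ along them is the algebra $\A$ with universe
\[
\Bigl\{\langle a,z\rangle\in A_{0}\times\prod_{i\in I}S_{i}:z_{i}=h_{i}(a)\text{ for almost all }i\Bigr\}.
\]
For $u=\langle a,z\rangle$ we write $u_{\infty}:=a$ and $u_{i}:=z_{i}$. The map $a\mapsto\hat{a}:=\langle a,(h_{i}(a))_{i}\rangle$ embeds $\A_{0}$ in $\A$. Since any single coordinate $z_{i}$ can be changed freely, $u\mapsto u_{i}$ is the projection onto a direct factor of $\A$. Related subalgebras of Boolean powers are used in \cite{BB,Bur}.

\begin{thm}
\label{thm:disc}Let $\V$ be Boolean representable by DI algebras.
\begin{enumerate}
\item The centerless DI members of $\V$ have a common discriminator term.
\item If $\V$ has BFC, then $\V$ is a discriminator variety.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal{S}$ be a set of DI members of $\V$, all centerless in case (1). As there is only a set of ternary terms, it suffices to find a common discriminator term for each such $\mathcal{S}$.

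Let $J$ be the set of all $j=\langle\bS_{j},a,b,c\rangle$ with $\bS_{j}\in\mathcal{S}$ and $a,b,c\in S_{j}$. Let $g_{1},g_{2},g_{3}\in\prod_{J}S_{j}$ take the values $a,b,c$ at $j$, and let $\A_{0}$ be the subalgebra they generate. For $i=\langle j,n\rangle\in I:=J\times\omega$, let $h_{i}$ be the projection to $\bS_{i}:=\bS_{j}$. Let $\A$ be the resulting perturbation.

Each projection is repeated infinitely often, so an element $u\in A$ is determined by its coordinates $u_{i}$. Hence $\A$ is centerless in case (1), by (\ref{eq:product}). In both cases Lemma~\ref{lem:refinement} applies. Represent $\A$ as a Boolean product over $X$ with DI or trivial factors, and fix $i\in I$.

Each $d_{U}$ induces a decomposition operation of $\bS_{i}$, which must be a projection. Since
\[
d_{X\setminus U}(u,v)=d_{U}(v,u)\quad\text{and}\quad d_{U\cap U'}(u,v)=d_{U}(d_{U'}(u,v),v),
\]
the clopen sets that induce the first projection form an ultrafilter. Let $x_{i}\in X$ be the corresponding point. We claim that
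\begin{equation}
u(x_{i})=v(x_{i})\Longleftrightarrow u_{i}=v_{i}.\label{eq:stalk}
\end{equation}
If $x_{i}\in U:=\Eq(u,v)$, then $u=d_{U}(v,u)$, and so $u_{i}=v_{i}$. Thus $\A_{x_{i}}$ maps onto $\bS_{i}$.

For the converse, let $d'$ be the decomposition operation that takes the coordinate $i$ from its first argument and everything else from its second. By Lemma~\ref{lem:refinement}, it is compatible with the kernel of $\A\to\A|_{U}$ for each clopen $U\ni x_{i}$, and hence with the directed union of these kernels. So it induces a decomposition operation of the DI algebra $\A_{x_{i}}$. This must be the first projection, because it induces the first projection on $\bS_{i}$. If $u_{i}=v_{i}$, then $u=d'(v,u)$, and therefore $u(x_{i})=v(x_{i})$. This proves (\ref{eq:stalk}).

Put $w:=d_{U}(\hat{g}_{3},\hat{g}_{1})$, where $U:=\Eq(\hat{g}_{1},\hat{g}_{2})$, and choose a term $t$ with $w_{\infty}=t(g_{1},g_{2},g_{3})$. Fix $j=\langle\bS_{j},a,b,c\rangle$. By (\ref{eq:stalk}), every coordinate $w_{\langle j,n\rangle}$ equals $c$ if $a=b$, and equals $a$ otherwise. For almost all $n$ this coordinate is $t(a,b,c)$. Hence $t$ is a discriminator term for every member of $\mathcal{S}$.
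\end{proof}

\section{Abelian factors and the decomposition theorem\label{sec:decomposition}}

The variety of sets is not Boolean representable by SI algebras, because the three-element set is DI but not SI. The next lemma reproduces this obstruction in varieties that may have no nontrivial finite members. The use of primality is suggested by \cite{McK}, and we count homomorphisms in the manner of Lov\'asz \cite{Lov}.

\begin{lem}
\label{lem:three}Suppose that every DI member of $\V$ is SI. Let $\leq$ be a compatible partial order on $\A\in\V$ such that
\begin{equation}
f(a,\bc)=f(a,\be)\Longrightarrow f(b,\bc)=f(b,\be)\label{eq:ordertc}
\end{equation}
for all terms $f$, all $a,b\in A$, and all tuples $\bc\leq\be$. Then $\leq$ is the equality relation.
\end{lem}

\begin{proof}
Suppose otherwise. Add a constant $0$ to the language. Let $\mathcal{Z}$ be the class of expansions of members of $\V$ in which $\{0\}$ is a subuniverse and, for every term $f$,
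\begin{equation}
f(u_{1},\ldots,u_{n})=0\Longleftrightarrow f(0,\ldots,0,u_{j},0,\ldots,0)=0\text{ for all }j.\label{eq:Z}
\end{equation}
This class is a quasivariety. It makes no difference whether $f$ is allowed to contain $0$.

\begin{claim}{I}
The class $\mathcal{Z}$ has a nontrivial member.
\end{claim}

Let $\mathbf{O}$ be the order $\leq$, regarded as a subalgebra of $\A^{2}$. Call $u,v\in O$ equivalent if, for every unary polynomial $g$ of $\mathbf{O}$, the pair $g(u)$ is diagonal exactly when $g(v)$ is. This is a congruence, and by (\ref{eq:ordertc}) the diagonal is one of its classes. Let $\mathbf{P}$ be the quotient and let $0$ be this class. Then $\mathbf{P}$ is nontrivial and $\{0\}$ is a subuniverse.

To check (\ref{eq:Z}), let $u_{j}$ be the class of $\langle a_{j},b_{j}\rangle$. The left side says that $f(\mathbf{a})=f(\mathbf{b})$. It implies the right side, because
\[
f(\mathbf{a})\leq f(a_{1},\ldots,a_{j-1},b_{j},a_{j+1},\ldots,a_{n})\leq f(\mathbf{b}).
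\]
Conversely, any diagonal pair represents $0$, so the right side gives
\[
f(b_{1},\ldots,b_{j-1},a_{j},a_{j+1},\ldots,a_{n})=f(b_{1},\ldots,b_{j-1},b_{j},a_{j+1},\ldots,a_{n})
\]
for all $j$. Hence $f(\mathbf{a})=f(\mathbf{b})$.

\begin{claim}{II}
There is $\T\in\mathcal{Z}$, generated by an element $a\neq0$, whose only endomorphisms are the zero map and the identity.
\end{claim}

Take the subalgebra of $\mathbf{P}$ generated by some $u\neq0$. Factor it by a congruence that is maximal among those that omit $\langle u,0\rangle$ and have quotient in $\mathcal{Z}$. Let $\T$ be the quotient and $a$ the class of $u$. The only congruences of $\T$ with quotient in $\mathcal{Z}$ are $\Delta$ and $\nabla$.

Write $v\equiv v'$ if $g(v)=0\Leftrightarrow g(v')=0$ for every unary term $g$ of the expanded language. By (\ref{eq:Z}) this is a congruence. Since $\{0\}$ is one of its classes, its quotient is a nontrivial member of $\mathcal{Z}$. So $\equiv$ is equality. The image of an endomorphism $h$ lies in $\mathcal{Z}$, and therefore $h$ is zero or injective. In the second case $h(v)\equiv v$ for all $v$, so $h$ is the identity. This proves the claim.

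Let $\mathbf{W}\leq\T^{2}$ be generated by $\langle0,0\rangle$, $\langle a,0\rangle$ and $\langle a,a\rangle$. It does not contain $\langle0,a\rangle$, since $f(a,a)=0$ implies $f(a,0)=0$. By Claim II there are exactly three homomorphisms $\T\to\mathbf{W}$ preserving $0$.

Any decomposition $\mathbf{W}=\B\times\bC$ in the original language is also one in the expanded language. Hence
\[
3=|\Hom(\T,\B)|\cdot|\Hom(\T,\bC)|.
\]
We may assume that the zero map is the only homomorphism $\T\to\bC$. Then the three generators of $\mathbf{W}$ all project to the zero of $\bC$, so $\bC$ is trivial. Thus $\mathbf{W}$ is DI. However, the kernels of its two projections onto $\T$ are nontrivial and meet in $\Delta$. So $\mathbf{W}$ is not SI, a contradiction.
\end{proof}

The next lemma is a consequence of results of Hagemann and Mitschke \cite{HM} and Lipparini \cite{Lip}. The direct proof is short.

\begin{lem}
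\label{lem:malcev}If no member of $\V$ has a nontrivial compatible partial order, then $\V$ has an idempotent term $m$ that is a Mal'cev term for all its abelian members.
\end{lem}

\begin{proof}
Every compatible quasi-order is symmetric, since it induces a partial order on a quotient. In the free algebra on $x,y$, the pairs $\langle p(x,y,y),p(x,x,y)\rangle$, with $p$ a ternary term, form a compatible reflexive relation containing $\langle y,x\rangle$. Its transitive closure therefore contains $\langle x,y\rangle$. So there are ternary terms $p_{0}=x,p_{1},\ldots,p_{k}$ with
\[
p_{j}(x,x,y)\approx p_{j+1}(x,y,y)\quad\text{and}\quad p_{k}(x,x,y)\approx y.
\]
They are idempotent, and so are the terms $q_{0}:=x$ and
\[
q_{j+1}(x,y,z):=q_{j}(p_{j+1}(x,y,z),y,x).
\]
We show by induction that the abelian members of $\V$ satisfy $q_{j}(x,y,y)\approx x$ and $q_{j}(x,x,y)\approx p_{j}(x,x,y)$. Assume both identities for $j$. The second identity for $j+1$ is immediate. For the first, note that
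\[
q_{j}(q_{j}(x,x,y),y,\underline{y})=q_{j}(q_{j}(x,x,x),x,\underline{y}).
\]
In an abelian algebra we may replace the underlined entries by $x$, and this gives $q_{j+1}(x,y,y)=x$. Take $m:=q_{k}$.
\end{proof}

\begin{thm}
\label{thm:decomposition}Suppose that $\V$ is Boolean representable by SI algebras, and that every SI member of $\V$ is abelian or centerless. Then $\V=\Ab\otimes\D$, where $\Ab$ is affine and $\D$ is a discriminator variety.
\end{thm}

\begin{proof}
Let $\D$ be generated by the centerless SI members of $\V$. By Theorem~\ref{thm:disc} it is a discriminator variety, with discriminator term $t$.

\begin{claim}{I}
Every $\A\in\V$ has the form $\B\times\bC$ with $\B$ abelian and $\bC\in\D$.
\end{claim}

Represent $\A$ over $X$ with SI or trivial factors, and put
\[
X_{1}:=\{x:\A_{x}\text{ is abelian}\},\qquad X_{2}:=\{x:\A_{x}\in\D\}.
\]
These sets cover $X$, and the factors over their intersection are trivial. Both are closed, since equalizers are clopen and both conditions are given by universal sentences. For $a,b\in A$, the clopen set $\Df(a,b)$ is the disjoint union of its closed intersections with $X_{1}$ and $X_{2}$. So $U:=\Df(a,b)\cap X_{1}$ is clopen, and $d_{U}(a,b)$ agrees with $a$ on $X_{1}$ and with $b$ on $X_{2}$. Hence $\A\cong\A|_{X_{1}}\times\A|_{X_{2}}$, as required.

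In the next two claims, $\B\in\V$ is abelian and $\bC\in\D$.

\begin{claim}{II}
Every compatible partial order $\leq$ on $\B\times\bC$ is trivial.
\end{claim}

The pairs $u\leq v$ with $u_{C}=v_{C}$ form a compatible partial order, and it satisfies (\ref{eq:ordertc}) because $\B$ is abelian. By Lemma~\ref{lem:three}, comparable elements with the same $\bC$-component are equal. Now any $u\leq v$ gives
\[
t(u,u,u)\leq t(u,u,v)\leq t(u,v,v).
\]
By (\ref{eq:pixley}), the $\bC$-components of these elements are $u_{C},v_{C},u_{C}$. So the outer two elements coincide, and hence all three do. Thus $u_{C}=v_{C}$, and $u=v$.

By Claims I and II, there is a term $m$ as in Lemma~\ref{lem:malcev}.

\begin{claim}{III}
A homomorphism $h\colon\B\times\bC\to\T$ in $\V$ factors through $\B$ if $\T$ is abelian, and through $\bC$ if $\T\in\D$.
\end{claim}

Suppose that $\T$ is abelian. Let $u=\langle b,c\rangle$ and $v=\langle b,c'\rangle$, and put $b':=t(b,b,b)$. Since $t(u,u,u)=t(u,v,u)$, abelianness of $\T$ gives $h(t(v,u,u))=h(t(v,v,u))$, that is, $h(b',c')=h(b',c)$. Also,
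\[
m(u,\langle b',c\rangle,\langle b',c'\rangle)=\langle b,m(c,c,c')\rangle=m(\langle b',c\rangle,\langle b',c\rangle,v).
\]
Applying $h$ yields $h(u)=h(v)$.

Suppose next that $\T\in\D$. Let $u=\langle b,c\rangle$ and $v=\langle b',c\rangle$, with $b,b'$ arbitrary. Since $m$ is idempotent, and is a Mal'cev term commuting with $t$ on $\B$, we have
\[
v=m(u,u,v),\qquad t(u,v,v)=m(t(u,v,u),t(u,u,u),t(u,u,v)).
\]
Applying $h$ and (\ref{eq:pixley}) shows that both $h(v)$ and $h(u)$ equal $m(h(u),h(u),h(v))$. This proves the claim.

Write the free algebra on $x,y$ as $\B\times\bC$, and let $s(x,y)$ be a term representing $\langle x_{B},y_{C}\rangle$. By Claim III, $s$ is the first projection in every abelian member of $\V$, and the second projection in $\D$. Let $\Ab$ be the subvariety defined by $s(x,y)\approx x$. Then $\Ab\cap\D$ is trivial, so by Claim I the members of $\Ab$ are exactly the abelian members of $\V$. They have the Mal'cev term $m$. Hence $\Ab$ is affine and $\V=\Ab\otimes\D$.
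\end{proof}

\section{Subdirectly irreducible factors in modular varieties\label{sec:modular}}

We now show that the second hypothesis of Theorem~\ref{thm:decomposition} is redundant in congruence-modular varieties. This section is not needed for simple factors.

We use the basic properties of the modular commutator \cite[Chapter~4]{FM}. It is symmetric, it distributes over joins, it satisfies $[\alpha,\beta]\subseteq\alpha\cap\beta$, and it is preserved by surjective homomorphisms. The center is the largest $\alpha$ with $[\alpha,\nabla]=\Delta$, and $[\nabla,\nabla]$ is the least congruence with abelian quotient.

\begin{lem}
\label{lem:support}Let $\A$ be a Boolean product of SI or trivial algebras in a congruence-modular variety, and suppose that $\A=\bS\times\bS'$. Let $\langle u,v\rangle\in[\nabla,\nabla]$ and put $U:=\Df(u,v)$.
\begin{enumerate}
\item If $u',v'\in A$ agree with $u,v$ on $U$ and with each other off $U$, then $u'_{S}=v'_{S}$ if and only if $u_{S}=v_{S}$.
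\item If $u_{S}=v_{S}$, then $\langle d_{U}(a,b)_{S},b_{S}\rangle\in\zeta_{\bS}$ for all $a,b\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\beta,\beta'$ are complementary factor congruences, then every $\delta\subseteq\beta$ equals $(\delta\vee\beta')\cap\beta$ by modularity, and so is a product congruence. Hence every congruence $[\alpha,\nabla]=[\alpha,\beta]\vee[\alpha,\beta']$ is a product congruence for every direct decomposition of $\A$.

Let $\eta,\eta'$ be the kernels of the projections onto $\bS,\bS'$, and put $\gamma:=[\eta,\nabla]$ and $\gamma':=[\eta',\nabla]$. Then $\gamma\cap\gamma'=\Delta$ and $\gamma\vee\gamma'=[\nabla,\nabla]$. Modularity gives $\gamma=\eta\cap[\nabla,\nabla]$.

(1). Both $[\nabla,\nabla]$ and $\gamma$ are product congruences of $\A|_{U}\times\A|_{X\setminus U}$. So each of them contains $\langle u',v'\rangle$ if and only if it contains $\langle u,v\rangle$.

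(2). Fix $x\in U$. The images $\gamma_{x},\gamma'_{x}$ of $\gamma,\gamma'$ in $\A_{x}$ are congruences, because their images in $\A|_{N}$ are congruences for every clopen $N\ni x$.

Suppose that $\langle a,b\rangle\in\gamma$ and $\langle a',b'\rangle\in\gamma'$ have the same image at $x$. They then agree on a clopen $N\ni x$, so $\langle a,d_{N}(b,a)\rangle\in\gamma\cap\gamma'$, and hence $a(x)=b(x)$. Thus $\gamma_{x}\cap\gamma'_{x}=\Delta$. Since $\langle u,v\rangle\in\gamma$, we have $\gamma_{x}\neq\Delta$. As $\A_{x}$ is SI, it follows that $\gamma'_{x}=\Delta$.

Let $\beta$ be the kernel of $\A\to\A|_{X\setminus U}$. We have shown that $\gamma'\cap\beta=\Delta$. So $[\eta',\beta]=\Delta$, and $[\nabla,\beta]=[\eta,\beta]\subseteq\eta$. Therefore the image of $\beta$ in $\bS$ lies in $\zeta_{\bS}$. Finally, $\langle d_{U}(a,b),b\rangle\in\beta$.
\end{proof}

\begin{prop}
\label{prop:modular}If $\V$ is congruence modular and Boolean representable by SI algebras, then every SI member of $\V$ is abelian or centerless.
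\end{prop}

\begin{proof}
Let $\bS\in\V$ and put $\zeta:=\zeta_{\bS}$. We first show that $\bS/\zeta$ is centerless. Otherwise there is a pair $\langle s,s'\rangle\notin\zeta$ whose image lies in the center of $\bS/\zeta$. After interchanging $s$ and $s'$ if necessary, there are $f,\bc,\be$ with
\[
f(s,\bc)=f(s,\be)\quad\text{and}\quad f(s',\bc)\neq f(s',\be).
\]
Let $\A_{0}\leq\bS^{4}$ be generated by
\[
a:=\langle s,s,s,s\rangle,\quad a':=\langle s,s,s',s'\rangle,\quad\mathbf{p}:=\langle\bc,\bc,\bc,\bc\rangle,\quad\mathbf{q}:=\langle\bc,\be,\bc,\be\rangle.
\]
Let $\A$ be its perturbation along the four projections, each repeated $\omega$ times, so that the coordinates are the pairs $\langle j,n\rangle$ with $1\leq j\leq4$. Identify $\A_{0}$ with its copy in $\A$, and represent $\A$ with SI or trivial factors.

Put $u:=f(a',\mathbf{p})$ and $v:=f(a',\mathbf{q})$. Since $f(a,\mathbf{p})=f(a,\mathbf{q})$, we have $\langle u,v\rangle\in[\nabla,\nabla]$. The elements $u$ and $v$ differ at $\langle j,n\rangle$ exactly when $j=4$. Let $U:=\Df(u,v)$ and $w:=d_{U}(a',a)$, and choose a term $g$ with $w_{\infty}=g(a,a',\mathbf{p},\mathbf{q})$.

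Apply Lemma~\ref{lem:support}(2) at $\langle j,n\rangle$ with $j\leq3$ and $n$ large. It shows that
\[
g(s,s,\bc,\bc),\qquad g(s,s,\bc,\be),\qquad g(s,s',\bc,\bc)
\]
are all $\zeta$-related to $s$. As $\langle s,s'\rangle$ is central modulo $\zeta$, the element $s'':=g(s,s',\bc,\be)$ is also $\zeta$-related to $s$. Hence $f(s'',\bc)=f(s'',\be)$. This says that $f(w,\mathbf{p})$ and $f(w,\mathbf{q})$ agree at $\langle4,n\rangle$ for large $n$, contrary to Lemma~\ref{lem:support}(1). So $\bS/\zeta$ is centerless.

Now suppose that $\bS$ is SI and is neither abelian nor centerless. Take distinct $u,v$ related by its monolith. Then $\langle u,v\rangle\in\zeta\cap[\nabla,\nabla]$. Let $\A$ be the perturbation of $\bS$ along $\omega$ copies of the map $\bS\to\bS/\zeta$. Represent $\A$ with SI or trivial factors, and put $U:=\Df(\hat{u},\hat{v})$. The homomorphism $\bS\to\A|_{U}$ separates $u$ from $v$, so it is injective.

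Let $a,b\in S$ and $w:=d_{U}(\hat{a},\hat{b})$. The pair $\langle\hat{u},\hat{v}\rangle$ lies in the commutator $[\nabla,\nabla]$ of $\A$, and $\hat{u}_{n}=\hat{v}_{n}$ for all $n$. Since $\bS/\zeta$ is centerless, Lemma~\ref{lem:support}(2) gives $w_{n}=b/\zeta$ for all $n$. Hence $w=\hat{s}$ for some $s\in b/\zeta$. But $\hat{s}$ and $\hat{a}$ agree on $U$, so $s=a$. Thus $\zeta=\nabla$, a contradiction.
\end{proof}

\section{Boolean products of modules\label{sec:modules}}

Throughout this section $R$ is a ring with identity, modules are unital left $R$-modules, and $\widehat{N}$ denotes an injective hull of $N$.

Fix an infinite cardinal $\lambda\geq|R|$ such that $|\widehat{S}|\leq\lambda$ for every simple module $S$. Then every SI module has at most $\lambda$ elements. Put $\mu:=\lambda^{+}$. Choose a strong limit cardinal $\kappa>\mu$ of cofinality $\omega$, and cardinals $\mu\leq\nu_{0}<\nu_{1}<\cdots$ with supremum $\kappa$. These exist in ZFC, and
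\[
\prod_{n<\omega}\nu_{n}=\kappa^{\aleph_{0}}=2^{\kappa}.
\]
Diagonalization at such cardinals is familiar from the construction of modules with prescribed endomorphism rings; see \cite{GT}.

\subsection{An obstruction to Boolean representations}

Let $W=\bigoplus_{\gamma\in\Gamma}G_{\gamma}$ be a direct sum of abelian groups, with $|\Gamma|=\kappa$ and $|G_{\gamma}|\leq\lambda$. For each $n<\omega$, let $W_{n}$ be a subgroup of $W$ of cardinality $\kappa$. Every $w\in W$ has a finite support $\supp w\subseteq\Gamma$.

A \emph{thread} is a sequence $p=(p_{n})_{n<\omega}$ of nonzero elements $p_{n}\in W_{n}$ with pairwise disjoint supports. We put $\supp p:=\bigcup_{n}\supp p_{n}$. An \emph{array} is a family $V=(V_{n,i})_{n<\omega,\,i<\mu}$ of subgroups $V_{n,i}\leq W_{n}$ with $|V_{n,i}|>\nu_{n}$.

\begin{lem}
\label{lem:threads}One can select, for every array $V$ and every $i<\mu$, a thread $p^{V,i}$ with $p^{V,i}_{n}\in V_{n,i}$ for all $n$, so that the supports of threads with different indices have finite intersection.
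\end{lem}

\begin{proof}
There are at most $2^{\kappa}$ pairs $\langle V,i\rangle$. We treat them recursively, so that fewer than $2^{\kappa}$ threads have been selected at each stage.

Given $\langle V,i\rangle$, we choose nonzero elements $v_{\sigma}\in V_{n,i}$, for $n<\omega$ and $\sigma\in\prod_{k\leq n}\nu_{k}$, all with pairwise disjoint supports. This can be done level by level. At level $n$ at most $\nu_{n}$ coordinates are in use, and the projection of $W$ onto them has at most $\nu_{n}$ elements. So some nonzero member of $V_{n,i}$ vanishes on them.

Each of the $2^{\kappa}$ branches in $\prod_{n}\nu_{n}$ now determines a thread. A countable subset of $\Gamma$ meets only countably many of the sets $\supp v_{\sigma}$. Hence it has infinite intersection with the supports of at most $2^{\aleph_{0}}$ of these threads. The earlier selections therefore exclude fewer than $2^{\kappa}$ branches, and we select any remaining one.
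\end{proof}

Fix such a selection. We say that $p^{V,i}$ \emph{belongs to} $V$, and we write $p^{i}$ for it when $V$ is understood.

\begin{lem}
\label{lem:obstruction}Let $M$ be a module. Suppose that $W$ and all the $W_{n}$ are submodules of some $\End(M)$-module $W'$, that $L$ is an $\End(M)$-submodule of $M$, and that $r_{n}\colon L\to W'$ are $\End(M)$-linear maps for $n<\omega$. Assume that for every array $V$:
\begin{enumerate}
\item for each $i<\mu$ there is $z_{i}\in L$ with $r_{n}z_{i}=p^{i}_{n}-p^{0}_{n}$ for all $n$;
\item for each $z\in L$ we have $r_{n}z\neq p^{0}_{n}$ for almost all $n$.
\end{enumerate}
Then $M$ is not a Boolean product of modules of cardinality at most $\lambda$.
\end{lem}

\begin{proof}
Suppose that it is such a product. The maps $z\mapsto d_{U}(z,0)$ form a Boolean algebra $\mathcal{B}$ of commuting idempotents of $\End(M)$.

Let $V$ be an array, with elements $z_{i}$ as in (1). Since $\mu>\lambda$, the equalizers $\Eq(z_{i},z_{j})$ with $i\neq j$ cover the index space. By compactness, there are orthogonal $e_{1},\ldots,e_{k}\in\mathcal{B}$ and indices $i_{l}\neq j_{l}$ such that
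\begin{equation}
e_{1}+\cdots+e_{k}=1\quad\text{and}\quad e_{l}(p^{i_{l}}_{n}-p^{j_{l}}_{n})=0\quad\text{for all }l,n.\label{eq:cover}
\end{equation}

Call $e\in\mathcal{B}$ \emph{$n$-small} if $|eW_{n}|\leq\nu_{n}$. The identity is not a finite sum of $n$-small idempotents.

\begin{claim}{I}
Let $e\in\mathcal{B}$. For almost all $n$, either $e$ or $1-e$ is $n$-small.
\end{claim}

For each $n$ at which neither is $n$-small, put $V_{n,0}:=eW_{n}$ and $V_{n,1}:=(1-e)W_{n}$. Here and below, unspecified entries $V_{n,i}$ of an array are taken to be $W_{n}$. For this array, $r_{n}(-ez_{1})=p^{0}_{n}$ at all such $n$. By (2) there are only finitely many of them, which proves the claim.

Call $w\in W_{n}$ \emph{$n$-small} if $ew=w$ for some $n$-small $e$. Call $w,w'$ \emph{separated} if $ew=w$ and $ew'=0$ for some $e\in\mathcal{B}$; this relation is symmetric. For each $n$ choose a maximal set $P_{n}$ of pairwise separated nonzero $n$-small elements.

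Suppose first that $|P_{n}|>\nu_{n}$ for infinitely many $n$. For each such $n$, split $P_{n}$ into $\mu$ sets of cardinality greater than $\nu_{n}$, and let $V_{n,i}$ be the subgroup generated by the $i$th set. Finite meets and joins in $\mathcal{B}$ show that every element of $V_{n,i}$ is separated from every element of $V_{n,j}$ when $i\neq j$. Applying a separating idempotent to (\ref{eq:cover}), we obtain $e_{l}p^{i_{l}}_{n}=0$. Therefore
\[
r_{n}\Bigl(-\sum_{l}e_{l}z_{i_{l}}\Bigr)=\sum_{l}e_{l}(p^{0}_{n}-p^{i_{l}}_{n})=p^{0}_{n}
\]
for infinitely many $n$, contrary to (2).

So $|P_{n}|\leq\nu_{n}$ for almost all $n$. For these $n$, choose for each $w\in P_{n}$ an $n$-small idempotent $e_{w}$ fixing $w$, and put
\[
V_{n,i}:=\{v\in W_{n}:e_{w}v=0\text{ for all }w\in P_{n}\}\qquad(i<\mu).
\]
This subgroup has index at most $2^{\nu_{n}}<\kappa$, so we obtain an array. Its elements are separated from all members of $P_{n}$. By maximality of $P_{n}$, none of its nonzero elements is $n$-small.

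Consider (\ref{eq:cover}) for this array. For almost all $n$, the element $p^{i_{l}}_{n}-p^{j_{l}}_{n}$ is a nonzero member of this subgroup, by Lemma~\ref{lem:threads}. It is fixed by $1-e_{l}$, so $1-e_{l}$ is not $n$-small. By Claim I, all of $e_{1},\ldots,e_{k}$ are $n$-small for large $n$. This is impossible, as their sum is $1$.
\end{proof}

\subsection{Finiteness conditions on the ring}

\begin{prop}
\label{prop:artinian}If the variety of $R$-modules is Boolean representable by SI modules, then $R$ is left artinian.
\end{prop}

\begin{proof}
Suppose that $I_{0}\supsetneq I_{1}\supsetneq\cdots$ are left ideals, and let $Rc$ be the cyclic module $R/\bigcap_{n}I_{n}$. It is not a finite direct sum of SI modules, since such a sum has an essential socle of finite length. Hence $\Df(c,0)$ is infinite in a Boolean representation of $Rc$ by SI modules, and so it contains disjoint nonempty clopen sets $U_{0},U_{1},\ldots$.

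Put $c_{n}:=d_{U_{n}}(c,0)$ and write $c_{n}=r_{n}c$ with $r_{n}\in R$. Let $S_{n}$ be a simple quotient of $Rc_{n}$, and let $a_{n}\neq0$ be the image of $c_{n}$. Since $r_{n}c_{k}=d_{U_{k}}(c_{n},0)$, we have
\[
r_{n}a_{n}=a_{n}\quad\text{and}\quad r_{n}a_{k}=0\quad\text{for }k\neq n.
\]
Put $H_{0}:=\bigoplus_{n}\widehat{S}_{n}$ and $N:=\widehat{H}_{0}$. The map $r\mapsto\sum_{n}ra_{n}$ is a homomorphism from the left ideal $\sum_{n}Rr_{n}$ to $H_{0}$. Extending it to a map $R\to N$ yields $a\in N$ with $r_{n}a=a_{n}$ for all $n$.

Let $\Gamma:=\omega\times\kappa$ and $H:=\bigoplus_{\langle n,\alpha\rangle\in\Gamma}\widehat{S}_{n}$. For $K\subseteq\Gamma$, write $H(K)$ for the corresponding partial sum. We apply Lemma~\ref{lem:threads} to
\[
W:=\soc H,\qquad W_{n}:=\{w\in W:\ann(a_{n})w=0\}.
\]

Let $p$ be a selected thread. Choose an injective hull $E_{p}$ of $H(\supp p)$ inside $\widehat{H}$. The assignment $a_{n}\mapsto p_{n}$ extends to an embedding of $\widehat{S}_{n}$ in the injective module $H(\supp p_{n})$, and this embedding splits. Summing over $n$ gives an embedding $f_{p}$ of $H_{0}$ and a decomposition $H(\supp p)=f_{p}(H_{0})\oplus C_{p}$.

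Extend $f_{p}$ to a map $N\to E_{p}$. As $H_{0}$ is essential in $N$, the extension is injective and $f_{p}(N)\cap C_{p}=0$. By injectivity of $N$, there is $g_{p}\colon E_{p}\to N$ with $g_{p}f_{p}=\mathrm{id}$ and $g_{p}(C_{p})=0$. In particular, $g_{p}$ maps $H(\supp p)$ into $H_{0}$. Put $z_{p}:=f_{p}(a)$, so that $r_{n}z_{p}=p_{n}$, and define
\[
M:=H+\sum_{V,i}R\,(z_{p^{V,i}}-z_{p^{V,0}})\leq\widehat{H}.
\]
Then $\soc M=W$, so $W$ and the $W_{n}$ are invariant under $\End(M)$. We apply Lemma~\ref{lem:obstruction} with $L=W'=M$ and with $r_{n}$ acting by multiplication. Condition (1) is clear.

To verify (2), fix an array $V$ and an element $z\in M$. Write
\[
z=h+\sum_{p\in\Pi}s_{p}z_{p},
\]
where $h\in H$, the set $\Pi$ is a finite set of selected threads containing $p^{V,0}$, and the coefficients $s_{p}\in R$ of the threads belonging to $V$ add up to $0$. Let $K$ be a finite set containing all pairwise intersections of supports of members of $\Pi$. For $p\in\Pi$ we can write
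\[
E_{p}=H(K\cap\supp p)\oplus E'_{p},
\]
where $E'_{p}$ is an injective hull of $H(\supp p\setminus K)$.

Let $\Gamma'$ be the complement of $\bigcup_{p\in\Pi}(\supp p\setminus K)$. The modules $H(\Gamma')$ and $E'_{p}$, for $p\in\Pi$, are essential extensions of independent submodules, so their sum is direct. This sum contains $H$ and every $z_{p}$ with $p\in\Pi$. Define a map $\pi$ from it to $N$ by taking $g_{p}$ on $E'_{p}$ when $p$ belongs to $V$, and $0$ on the remaining summands.

Then $\pi(H)\subseteq H_{0}$. Moreover, $\pi(z_{p})\in a+H_{0}$ if $p$ belongs to $V$, and $\pi(z_{p})=0$ otherwise. Hence $\pi(z)\in H_{0}$, and all the elements $\pi(r_{n}z)$ lie in one finite partial sum of $H_{0}$. On the other hand, $\pi(p^{V,0}_{n})=a_{n}$ for almost all $n$. This proves (2). So $M$ is not a Boolean product of SI or zero modules, a contradiction.
\end{proof}

\begin{prop}
\label{prop:hulls}If the variety of $R$-modules is Boolean representable by SI modules, then $\widehat{S}$ has finite length for every simple module $S$.
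\end{prop}

\begin{proof}
By Proposition~\ref{prop:artinian}, $R$ is left artinian, and hence left noetherian. Let $S,T$ be simple, and put $F:=\End(T)$ and $Y:=\Ext^{1}(T,S)$. We first show that $Y$ is finite-dimensional as a right $F$-space.

Suppose otherwise. Let $\varepsilon_{0},\varepsilon_{1},\ldots$ be the standard basis of $F^{(\omega)}$. Choose elements $\xi_{n}\in Y$ and a linear map $\alpha\colon Y\to F^{(\omega)}$ with $\alpha(\xi_{n})=\varepsilon_{n}$. Apply Lemma~\ref{lem:threads} to $W=W_{n}:=F^{(\kappa)}$. For a thread $p$, let $f_{p}\colon F^{(\omega)}\to W$ be the linear map $\varepsilon_{n}\mapsto p_{n}$.

Let $(\Phi_{j})_{j\in J}$ be the following family of linear maps $Y\to W$. It contains
\[
(f_{p^{V,i}}-f_{p^{V,0}})\alpha
\]
for all $V$ and $i$, and it contains one map onto each coordinate line of $W$. Since $R$ is left noetherian, $\Ext^{1}(T,S^{(J)})=Y^{(J)}$. Let $\Phi\colon Y^{(J)}\to W$ be the surjection with components $\Phi_{j}$. A basis $\Lambda$ of $\ker\Phi$ determines an extension
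\[
0\to S^{(J)}\to M\to T^{(\Lambda)}\to0
\]
whose connecting map $\Hom(T,T^{(\Lambda)})\to Y^{(J)}$ is an isomorphism onto $\ker\Phi$.

As the connecting map is injective, $\soc M=S^{(J)}$. The image of $\Ext^{1}(T,\soc M)$ in $\Ext^{1}(T,M)$ is an $\End(M)$-module, and $\Phi$ identifies it with $W$. Put $W':=W$ and $L:=\Hom(S,M)$, where $L$ is embedded in $M$ by evaluation at a generator of $S$. For $z=(z_{j})\in L=\End(S)^{(J)}$, define
\[
r_{n}z:=z_{*}(\xi_{n})=\sum_{j}\Phi_{j}\bigl((z_{j})_{*}\xi_{n}\bigr).
\]
These maps are $\End(M)$-linear. The coordinate embeddings $S\to S^{(J)}$ witness condition (1) of Lemma~\ref{lem:obstruction}.

For (2), fix $V$ and $z$. Let $\Pi$ consist of $p^{V,0}$ and the finitely many threads occurring in the maps $\Phi_{j}$ with $z_{j}\neq0$. Their supports have finite pairwise intersections. So there is a linear map $g\colon W\to F^{(\omega)}$ such that, for $p\in\Pi$ and almost all $n$,
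\[
g(p_{n})=\begin{cases}
\varepsilon_{n} & \text{if }p\text{ belongs to }V,\\
0 & \text{otherwise.}
\end{cases}
\]
Then $g\Phi_{j}$ has finite rank whenever $z_{j}\neq0$. Hence the elements $g(r_{n}z)$ span a finite-dimensional space, whereas $g(p^{V,0}_{n})=\varepsilon_{n}$ for almost all $n$. So (2) holds, and Lemma~\ref{lem:obstruction} gives a contradiction.

Thus $\Hom(T,\widehat{S}/S)\cong\Ext^{1}(T,S)$ is finite-dimensional over $\End(T)$ for all simple $S$ and $T$. Over a left artinian ring there are only finitely many simple modules, and all socles are essential. So $\widehat{S}/S$ embeds in a finite direct sum of injective hulls of simple modules. By induction on $k$, the $k$th term of the socle series of each $\widehat{S}$ has finite length. Since the radical of $R$ is nilpotent, this series reaches $\widehat{S}$ in finitely many steps.
\end{proof}

We say that $R$ has \emph{finite colocal type} if it is left artinian, has only finitely many finitely generated indecomposable modules up to isomorphism, and each of these has simple socle. Rings whose modules are direct sums of modules with restricted socles are studied in \cite{ABK}.

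We need the following classical result \cite{Aus,RT}. If the finitely generated indecomposable modules over a left artinian ring have bounded length, then there are only finitely many of them up to isomorphism, and every module is a direct sum of copies of them.

\begin{thm}
\label{thm:modules}The variety of $R$-modules is Boolean representable
\begin{enumerate}
\item by simple modules if and only if $R$ is semisimple;
\item by SI modules if and only if $R$ has finite colocal type.
\end{enumerate}
\end{thm}

\begin{proof}
Over the rings named in (1) and (2), every module is a direct sum of simple modules or of SI modules, respectively. This gives the required representations.

Conversely, in case (1) the ring $R$ is left artinian by Proposition~\ref{prop:artinian}. So the module $R$ is a finite direct sum of indecomposable modules, and these are simple.

In case (2) the ring is again left artinian. Every indecomposable module is SI, and so embeds in one of the finitely many modules $\widehat{S}$. Their lengths are finite by Proposition~\ref{prop:hulls}, and the result quoted above applies.
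\end{proof}

\section{The characterization theorems\label{sec:main}}

\begin{thm}
\label{thm:simple}For an arbitrary variety $\V$ the following are equivalent:
\begin{enumerate}
\item Every member of $\V$ is isomorphic to a Boolean product of simple or trivial algebras.
\item $\V=\Ab\otimes\D$, where $\D$ is a discriminator variety and $\Ab$ is an affine variety whose ring $R(\Ab)$ is semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Every SI member of $\V$ is DI, hence simple, and hence abelian or centerless. Theorem~\ref{thm:decomposition} gives $\V=\Ab\otimes\D$. Every $R(\Ab)$-module has the same universe and congruences as some member of $\Ab$, so it is a Boolean product of simple or zero modules. By Theorem~\ref{thm:modules}, $R(\Ab)$ is semisimple.

(2)$\Rightarrow$(1). The members of $\Ab$ have the required representations by Theorem~\ref{thm:modules}, and the members of $\D$ have them by the theorem of Bulman-Fleming, Keimel and Werner. Every member of $\V$ is a direct product of one algebra of each kind.
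\end{proof}

\begin{thm}
\label{thm:si}For a variety $\V$ the following are equivalent:
\begin{enumerate}
\item $\V$ is congruence modular, and every member of $\V$ is isomorphic to a Boolean product of SI or trivial algebras.
\item $\V=\Ab\otimes\D$, where $\D$ is a discriminator variety and $\Ab$ is an affine variety whose ring $R(\Ab)$ has finite colocal type.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Proposition~\ref{prop:modular} and Theorem~\ref{thm:decomposition} give the decomposition, and Theorem~\ref{thm:modules}(2) identifies the ring.

(2)$\Rightarrow$(1). The representations are obtained as in Theorem~\ref{thm:simple}. Let $s$ be the binary term witnessing the varietal product, $m$ a Mal'cev term for $\Ab$, and $t$ the discriminator term of $\D$. Then $s(m(x,y,z),t(x,y,z))$ is a Mal'cev term for $\V$, so $\V$ is congruence modular.
\end{proof}

\begin{cor}
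A variety that is Boolean representable by simple algebras is congruence permutable. If it has no nontrivial abelian member, then it is a discriminator variety.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:simple} with the Mal'cev term in the preceding proof.
\end{proof}

\begin{rem}
In the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:si}, modularity enters only through Proposition~\ref{prop:modular}. Hence any further variety that is Boolean representable by SI algebras must be non-modular and must contain a nonabelian SI algebra with nontrivial center. We do not know whether such a variety exists.

For DI factors the decomposition into an affine and a discriminator variety fails. Every finite set is a product of sets of prime cardinality, and every infinite set is a Boolean power of the two-element set. So the variety of sets is Boolean representable by DI algebras, although it is not congruence permutable.
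\end{rem}

\begin{thebibliography}{99}

\bibitem{ABK} S.~Asgari, M.~Behboodi and S.~Khedrizadeh, \emph{Left co-K\"othe rings and their characterizations}, arXiv:2212.13786.

\bibitem{Aus} M.~Auslander, \emph{Representation theory of Artin algebras II}, Comm. Algebra 1 (1974), 269--310.

\bibitem{BB} D.~Bigelow and S.~Burris, \emph{Boolean algebras of factor congruences}, Acta Sci. Math. (Szeged) 54 (1990), 11--20.

\bibitem{BW} S.~Bulman-Fleming and H.~Werner, \emph{Equational compactness in quasi-primal varieties}, Algebra Universalis 7 (1977), 33--46.

\bibitem{Bur} S.~Burris, \emph{Boolean products of indecomposables}, preprint, University of Waterloo.

\bibitem{BM} S.~Burris and R.~McKenzie, \emph{Decidability and Boolean representations}, Mem. Amer. Math. Soc., no.~246, 1981.

\bibitem{BS} S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Graduate Texts in Mathematics 78, Springer, 1981.

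\bibitem{Cam} M.~Campercholi, \emph{Global representations of algebras with a near-unanimity term}, arXiv:2609.01445.

\bibitem{CJT} C.~C. Chang, B.~J\'onsson and A.~Tarski, \emph{Refinement properties for relational structures}, Fund. Math. 55 (1964), 249--281.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Series 125, Cambridge University Press, 1987.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, de Gruyter, 2006.

\bibitem{HM} J.~Hagemann and A.~Mitschke, \emph{On $n$-permutable congruences}, Algebra Universalis 3 (1973), 8--12.

\bibitem{KW} K.~Keimel and H.~Werner, \emph{Stone duality for varieties generated by quasi-primal algebras}, Mem. Amer. Math. Soc., no.~148 (1974), 59--85.

\bibitem{Kiss} E.~W. Kiss, \emph{Finitely Boolean representable varieties}, Proc. Amer. Math. Soc. 89 (1983), 579--582.

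\bibitem{KC} P.~H. Krauss and D.~M. Clark, \emph{Global subdirect products}, Mem. Amer. Math. Soc., no.~210, 1979.

\bibitem{Lip} P.~Lipparini, \emph{Commutator theory without join-distributivity}, Trans. Amer. Math. Soc. 346 (1994), 177--202.

\bibitem{Lov} L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{McK} R.~McKenzie, \emph{Narrowness implies uniformity}, Algebra Universalis 15 (1982), 67--85.

\bibitem{MMT} R.~McKenzie, G.~McNulty and W.~Taylor, \emph{Algebras, Lattices, Varieties, Vol.~I}, Wadsworth \& Brooks/Cole, 1987.

\bibitem{RT} C.~M. Ringel and H.~Tachikawa, \emph{QF-3 rings}, J. Reine Angew. Math. 272 (1975), 49--72.

\bibitem{Vag} D.~Vaggione, \emph{Characterization of discriminator varieties}, Proc. Amer. Math. Soc. 129 (2001), 663--666.

\end{thebibliography}

\end{document}
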